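\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Large Galois orbits via residues]{Large Galois orbits under multiplicative degeneration via residues}
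\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daw and Orr on large Galois orbits for Hodge generic curves in $\cA_g$ with multiplicative degeneration. We retain Andr\'e's G-functions method, but use no uniformisation, rigid geometry or integral models. The period relations at all places come from the Chern class of one line bundle. At finite places, they amount to the fact that an exact form has no residue. The same proof covers partially multiplicative degeneration of toric rank at least~$3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To apply the Pila--Zannier strategy to a problem of unlikely intersections, one must know that the points in question have many Galois conjugates. Daw and Orr \cite{DO} proved this for all unlikely intersections of PEL type with a curve in $\cA_g$, provided that the curve is Hodge generic and its family of abelian varieties degenerates to a torus. This article gives a simpler proof of their theorem.

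Here $\cA_g$ is the moduli space of principally polarised abelian varieties of dimension~$g$. We fix an embedding $\Qbar\subset\CC$. For $s\in\cA_g(\Qbar)$, let $A_s$ be the associated abelian variety and $\End(A_s)$ its ring of endomorphisms over~$\Qbar$. A curve in $\cA_g$ is \textbf{Hodge generic} if no proper special subvariety contains it. Following \cite{DO}, we say that $A_s$ has \textbf{unlikely endomorphisms} in the following two cases:
\begin{enumerate}
\item $g\geq3$ and $\End(A_s)\neq\ZZ$;
\item $g=2$ and $\End(A_s)\otimes\QQ$ is not $\QQ$, $\QQ\times\QQ$ or a real quadratic field.
\end{enumerate}
We write $\cA_g^*=\cA_g\sqcup\cA_{g-1}\sqcup\dots\sqcup\cA_0$ for the Baily--Borel compactification.

\begin{theorem}[{\cite[Thm.~1.1]{DO}}]\label{main}
Let $g\geq2$ and let $C\subset\cA_g$ be an irreducible Hodge generic curve over $\Qbar$ whose closure in $\cA_g^*$ meets $\cA_0$. There are constants $c,\kappa>0$ such that
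\begin{equation}\label{lgo}
[\QQ(s):\QQ]\geq c\,\lvert\disc(\End(A_s))\rvert^{\kappa}
\end{equation}
whenever $s\in C(\Qbar)$ and $A_s$ has unlikely endomorphisms.
\end{theorem}

Our proof uses at most three vanishing cycles, so it gives more at no extra cost. For $r\geq3$, call a principally polarised abelian variety \textbf{$r$-exceptional} if its endomorphism ring is not~$\ZZ$. Call it \textbf{$2$-exceptional} if its Rosati involution is not the identity.

\begin{theorem}\label{general}
Let $2\leq r\leq g$ and let $C\subset\cA_g$ be an irreducible Hodge generic curve over $\Qbar$ whose closure in $\cA_g^*$ meets the stratum $\cA_{g-r}$. There are constants $c,\kappa>0$ such that \eqref{lgo} holds whenever $s\in C(\Qbar)$ and $A_s$ is $r$-exceptional.
\end{theorem}

Theorem~\ref{main} follows from the case $r=g$; see Section~\ref{ssec:reduction}.

\subsection{The strategy}

The outline is that of \cite[Ch.~X]{And89} and \cite{DO}. The periods of vanishing cycles are G-functions, and an extra endomorphism forces a relation between their values. The Bombieri--Andr\'e principle of global relations then bounds the height of~$s$, and the Masser--W\"ustholz estimate turns this into~\eqref{lgo}. We quote these two general theorems, as \cite{DO} does, together with standard facts about degeneration, monodromy and heights. We use no result of \cite{DO}.

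The work in \cite{DO} lies in producing a non-trivial relation which holds at every relevant place, including the finite ones. We replace that work with three short arguments.

\subsubsection{G-functions as residues}

Daw and Orr construct integral models using Gabber's lemma, and then compare formal, rigid and complex uniformisations of a semiabelian scheme. We instead apply Hensel's lemma to the generic point of a one-parameter subgroup of the degenerate fibre. The result is an algebraic power series in two variables, and our G-functions are residues along it. All the integrality we need comes from Eisenstein's theorem.

\subsubsection{Relations at all places}

An endomorphism $f$ of $A_s$ gives a line bundle on $A_s\times A_s$, whose Chern class is a bilinear form $B_f$ on period vectors. On a pair of vanishing cycles,
\[
B_f\in\tfrac1{2\pi i}\ZZ\ \text{ at archimedean places},\qquad B_f=0\ \text{ at finite places}.
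\]
The first statement is the integrality of Chern classes. The second holds because a Chern class is Zariski locally exact. This replaces the separate constructions in \cite[Sec.~5]{DO} and their division into cases by endomorphism algebra.

\subsubsection{The global relation}

A local parameter $x$ at the point of degeneration usually has other zeros on the curve. In \cite{DO}, this is dealt with by passing to a Galois cover, which leads to several abelian schemes whose joint monodromy must be determined. We simply multiply our relation by a polynomial which vanishes at the other points of the fibre of $x$ through~$s$. Non-triviality then reduces to linear algebra in one symplectic space, and the ideal of functional relations need not be found.

\subsection{Literature review}

The description of locally invariant periods as residues goes back to Andr\'e \cite[IX, \S4]{And89}. Urbanik \cite{Urb1} developed it for normal crossings degenerations, restricting de Rham classes to $p$-adic tori and obtaining relations from $p$-adic Hodge theory. His results include a height bound for fibres with a CM factor, given two independent vanishing cycles. That paper, and his work on jumps of the Picard rank in families of surfaces \cite{Urb2}, are the closest in spirit to our treatment of finite places. We claim no priority for the idea of pairing algebraic classes with $p$-adic vanishing cycles. What we add is an elementary way of doing so which suffices for Theorem~\ref{main}.

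Relations at unboundedly many finite places were used for products of modular curves in \cite{DO22}, and Papas \cite{Pap} obtained related bounds for families of Jacobians. See \cite{And25} for a survey, which also discusses Andr\'e's earlier $p$-adic work. The elimination of $2\pi i$ between two bilinear relations is taken from \cite[X, 2.4.1]{And89} and \cite[Sec.~5.4]{DO}, where it is applied to particular endomorphism algebras.

Recent preprints of OpenAI \cite{OAI} announce the Zilber--Pink conjecture for curves in $\cA_2$ over $\Qbar$ with no boundary condition. They concern only $g=2$, and we do not use them.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the two theorems which we quote and proves a version of Eisenstein's theorem. The G-functions are constructed in Section~\ref{sec:G} and the relations in Section~\ref{sec:rel}. Section~\ref{sec:proof} completes the proofs.

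\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a ring $R$, we put $R((x))=R[[x]][1/x]$. Rational functions of a variable $t$ are expanded at $t=0$. For each archimedean place of a number field, we choose a corresponding embedding into~$\CC$. We write $h$ for the absolute logarithmic Weil height and $h_F$ for the stable Faltings height. Constants implied by $\ll$ never depend on the point~$s$.

\subsection{Global relations}

Let $K$ be a number field. For the definition of G-functions, see \cite[p.~1]{And89}. It is satisfied by any series in $K\otimes_{\cO_K}\cO_K[[x]]$ which has positive radius of convergence at each archimedean place and solves a non-zero homogeneous linear differential equation over $K(x)$. These are the only G-functions we need.

Let $u=(u_1,\dots,u_\mu)$ be a list of G-functions in $K[[x]]$, let $L$ be a finite extension of~$K$ and let $\xi\in L^\times$. A place $v$ of $L$ is \textbf{relevant} for $\xi$ if $|\xi|_v$ is less than $1$ and less than the $v$-adic radius of convergence of each member of~$u$.

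\begin{theorem}[Bombieri, Andr\'e]\label{hasse}
There are constants $c,\kappa>0$, depending only on~$u$, with the following property. Let $L$ and $\xi$ be as above, and let $P\in L[Z_1,\dots,Z_\mu]$ be a homogeneous polynomial which is
\begin{enumerate}[(a)]
\item \textbf{global}: $P(u(\xi))=0$ in $L_v$ for every place $v$ relevant for~$\xi$;
\item \textbf{non-trivial}: there is no $Q\in\Qbar[x][Z_1,\dots,Z_\mu]$, homogeneous in~$Z$, with $Q(x,u(x))=0$ and $Q(\xi,Z)=P(Z)$.
\end{enumerate}
Then $h(\xi)\leq c(\deg P)^\kappa$.
\end{theorem}

This is \cite[Thm.~E and VII, 5.2]{And89}, which builds on \cite{Bom81}; see \cite{Orr26} for a version with explicit constants. Multiplying $u$ by a power of $x$ affects neither (a) nor~(b). We may therefore allow G-functions to have a pole at $x=0$.

\subsection{Endomorphism estimates}

\begin{theorem}[Masser, W\"ustholz \cite{MW94}]\label{mw}
There are constants $c,\kappa>0$, depending only on~$g$, with the following property. If a principally polarised abelian variety $A$ of dimension $g$ is defined, along with all its endomorphisms, over a number field~$L$, then
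\[
\lvert\disc(\End(A))\rvert\leq c\max\{h_F(A),[L:\QQ]\}^\kappa.
\]
\end{theorem}

In \cite{MW94}, the discriminant is formed using the Rosati involution and the trace on homology. Its absolute value agrees with that of the usual discriminant of an order, up to a factor bounded in terms of~$g$. Indeed, the Rosati involution is an automorphism of the lattice $\End(A)$, and the two traces are proportional, with bounded ratio, on each simple factor of $\End(A)\otimes\QQ$.

\subsection{Eisenstein's theorem with a parameter}

Put
\[
\Lambda=K\otimes_{\cO_K}\cO_K((t))((x)).
\]
The next lemma is proved by the classical argument for Eisenstein's theorem.

\begin{lemma}\label{eis}
Consider finitely many series $\phi\in K(t)((x))$, each algebraic over $K(t,x)$.
\begin{enumerate}[(i)]
\item There are non-zero $a,b\in\cO_K$ such that every $\phi(at,bx)$ lies in~$\Lambda$.
\item Fix an embedding $K\to\CC$ and let $\epsilon>0$ be sufficiently small. Then the coefficients of each $\phi$ have no poles in $0<|t|\leq\epsilon$, and $\phi$ is the expansion in $x$ of a meromorphic function near $\{|t|=\epsilon\}\times\{0\}$ with poles only along $x=0$.
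\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\phi\in K(t)[[x]]$. Let $\Phi\in K(t)[x,Z]$ be its minimal polynomial, with denominators cleared, and let $e$ be the $x$-adic order of $(\partial\Phi/\partial Z)(x,\phi)$. Write $\phi=\phi_0+x^{e+1}\chi$ with $\phi_0\in K(t)[x]$ and $\chi\in xK(t)[[x]]$. By Taylor's formula,
\[
\Phi(x,\phi_0+x^{e+1}Z)\equiv\Phi(x,\phi_0)+\beta x^{2e+1}Z\pmod{x^{2e+2}}
\]
for some $\beta\in K(t)^\times$. Setting $Z=\chi$ shows that $x^{2e+2}$ divides $\Phi(x,\phi_0)$. On dividing by $\beta x^{2e+1}$, we obtain an equation
\begin{equation}\label{fixed}
\chi=x\,\Psi(x,\chi),\qquad\Psi\in K(t)[x,Z],
\end{equation}
which determines the coefficients of $\chi$ recursively. Choose a non-zero $D\in\cO_K[t]$ such that $D\phi_0$ and $D\Psi$ have coefficients in $\cO_K[t]$, for each of the given series.

The coefficients of $\phi$ lie in $K[t,1/D]$. Part (ii) follows by applying the implicit function theorem to \eqref{fixed} at the points $(t,0)$ with $D(t)\neq0$.

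For (i), let $at^m$ be the lowest term of $D$ and put $b=a^{m+1}$. Then $D(at)/b$ lies in $t^m(1+t\cO_K[t])$, so it is a unit in $\cO_K((t))$. Thus, after substituting $at$ for~$t$, both $b\phi_0$ and $b\Psi$ have coefficients in $\cO_K((t))$. The recursion $\chi(bx)=x\cdot b\Psi(bx,\chi(bx))$ shows that $\chi(bx)$ does too.
\end{proof}

\section{Construction of the G-functions}\label{sec:G}

In this section, we express the periods of vanishing cycles as residues of series in~$\Lambda$.

\subsection{Setting and statement}\label{ssec:setting}

Let $X$ be a smooth projective geometrically irreducible curve over a number field~$K$, and let $G\to X$ be a semiabelian scheme of relative dimension~$g$. Suppose that the fibre at a point $s_0\in X(K)$ contains a split torus $T=\mathbb G_m^r$. Let $S\subset X\setminus\{s_0\}$ be a dense affine open subset such that $A=G|_S$ is a principally polarised abelian scheme.

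Choose any $x\in K(X)$ with a simple zero at~$s_0$, and write $\hat w\in K((x))$ for the expansion at $s_0$ of a function $w\in K(X)$. We shrink $S$ so that $x$ is a unit on $S$ and $H^1_{DR}(A/S)$ has a basis $\eta_1,\dots,\eta_{2g}$. Given an embedding $K\to\CC$, a point $s\in S(\CC)$ and a class $\gamma\in H_1(A_s,\CC)$, put
\[
\per(\gamma)=\Bigl(\frac1{2\pi i}\int_\gamma\eta_k\Bigr)_{1\leq k\leq 2g}\in\CC^{2g}.
\]

\begin{proposition}\label{periods}
After $x$ is multiplied by a suitable non-zero constant, the vectors $y_1,\dots,y_r\in K((x))^{2g}$ defined by \eqref{defy} below have the following properties.
\begin{enumerate}[(i)]
\item Their entries, and the series $\hat w$ for $w\in\cO(S)$, lie in $K\otimes_{\cO_K}\cO_K((x))$.
\item For each embedding $K\to\CC$, the local system with fibres $H_1(A_s,\ZZ)$ has linearly independent sections $\gamma_1,\dots,\gamma_r$ over a punctured disc $\Delta^*$ around~$s_0$, such that $y_j(x(s))$ converges to $\per(\gamma_j(s))$ for all $s\in\Delta^*$.
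\end{enumerate}
\end{proposition}

\subsection{Definition of the series and proof of (i)}

Since $G\to X$ is smooth, the identity of $G_{s_0}$ has an affine open neighbourhood $U\subset G$ with an \'etale $X$-morphism $U\to X\times\mathbb A^g$. For $1\leq j\leq r$, let
\[
\lambda_j=(1,\dots,t,\dots,1)\in T(K(t)),
\]
with $t$ in position~$j$. This point specialises to the identity, so it lies in~$U$.

Consider the $K(t)[[x]]$-point of $X\times\mathbb A^g$ whose first component is given by expansion at~$s_0$ and whose second component is the image of~$\lambda_j$, independent of~$x$. By Hensel's lemma, it lifts to a point
\[
\Gamma_j\in U\bigl(K(t)[[x]]\bigr)
\]
which reduces to $\lambda_j$ modulo~$x$. The scheme $U_S=U\times_XS$ is affine, and $\Gamma_j$ induces a homomorphism $\Gamma_j^*\colon\cO(U_S)\to K(t)((x))$ extending $w\mapsto\hat w$. Its values are algebraic over $K(t,x)$, because $U\to X\times\mathbb A^g$ is \'etale.

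Apply Lemma~\ref{eis}(i) to the images, under all the $\Gamma_j^*$, of a finite set of generators of the $K$-algebra $\cO(U_S)$. After rescaling $t$ and~$x$, we have
\[
\Gamma_j^*\colon\cO(U_S)\longrightarrow\Lambda.
\]

As $U_S$ is affine, the restriction of the class $\eta_k$ to $U_S$ is represented by a closed relative $1$-form, which we again call~$\eta_k$. The derivation $\partial/\partial t$ of $\Lambda$ kills the image of $\cO(S)$. Hence we can pull back relative forms, treating $x$ as a constant. Define $\phi_{jk}\in\Lambda$ and $y_j=(y_{jk})_{1\leq k\leq 2g}$ by
\begin{equation}\label{defy}
\Gamma_j^*\eta_k=\phi_{jk}(t,x)\,dt,\qquad y_{jk}(x)=\text{the coefficient of $t^{-1}$ in }\phi_{jk}(t,x).
\end{equation}
Since $\phi_{jk}$ and $\hat w$ lie in~$\Lambda$, Proposition~\ref{periods}(i) holds.

\subsection{Archimedean interpretation and proof of (ii)}

Fix an embedding $K\to\CC$. Apply Lemma~\ref{eis}(ii) to the images of generators of $\cO(U)$ and $\cO(U_S)$. It shows that $\Gamma_j$ converges to a holomorphic map from a neighbourhood of $\{|t|=\epsilon\}\times\{0\}$ to $U(\CC)$. For $s$ in a small disc around~$s_0$, we obtain a loop
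\[
\gamma_j(s)\colon\{|t|=\epsilon\}\to U_s(\CC),\qquad t\mapsto\Gamma_j(t,x(s)),
\]
which varies continuously with~$s$. For $s\neq s_0$, integrating \eqref{defy} term by term gives $\per(\gamma_j(s))=y_j(x(s))$.

Let $z_1,\dots,z_r$ be the coordinates on~$T$. The forms $dz_m/z_m$ extend to invariant forms on $G_{s_0}$, and then to invariant relative forms $\omega_m$ on $G$ over a neighbourhood of~$s_0$. These are closed on each fibre. The $r\times r$ matrix with entries $\frac1{2\pi i}\int_{\gamma_j(s)}\omega_m$ is continuous in $s$ and equals the identity at~$s_0$. So the homology classes of the $\gamma_j(s)$ are linearly independent for $s$ near~$s_0$. This completes the proof of Proposition~\ref{periods}.

\subsection{The list of G-functions}

Choose $w_0=1,w_1,\dots,w_N\in\cO(S)$ which generate $\cO(S)$ as a $K$-algebra and span $K(X)$ over $K(x)$. Let $\cG$ be the list of all the series $\hat w_m$ and $\hat w_my_{jk}$. It includes the $y_{jk}$ themselves.

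\begin{lemma}\label{gfun}
The members of $\cG$ are G-functions.
\end{lemma}

\begin{proof}
By Proposition~\ref{periods}, they have bounded denominators and converge near $0$ at each archimedean place. By part (ii) of that proposition, $dy_j/dx=\hat My_j$, where $M$ is the matrix of the Gauss--Manin connection, with entries in $K(X)$. Hence the $K(X)$-span of $1$ and the $y_{jk}$ is stable under $d/dx$. This space is the $K(x)$-span of~$\cG$, so $\cG$ solves a linear differential system over $K(x)$.
\end{proof}

From now on, relevance of places refers to~$\cG$. Let $L$ be a finite extension of~$K$, let $s\in S(L)$ and put $\xi=x(s)$. If $v$ is relevant for~$\xi$, then $w\mapsto\hat w(\xi)$ is a $K$-algebra homomorphism $\cO(S)\to L_v$. It defines a point
\[
p_v(\xi)\in S(L_v)\quad\text{with}\quad x(p_v(\xi))=\xi.
\]
We say that $s$ is \textbf{$v$-close} to $s_0$ if $v$ is relevant for $\xi$ and $p_v(\xi)=s$.

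\section{Period relations from Chern classes}\label{sec:rel}

We keep the notation of Section~\ref{sec:G}, and write $\psi$ for the symplectic form on $H_1$ given by the polarisation. This section proves the following result.

\begin{theorem}\label{relations}
Let $L$ be a finite extension of~$K$, let $s\in S(L)$ and put $\xi=x(s)$. For each endomorphism $f$ of $A_s$ defined over~$L$, there is a bilinear form $B_f$ on $L^{2g}$ with the following properties.
\begin{enumerate}[(i)]
\item For every embedding $L\to\CC$ and all $\gamma,\delta\in H_1(A_s,\CC)$,
\[
B_f(\per(\gamma),\per(\delta))=\tfrac1{2\pi i}\,\psi(f\gamma,\delta).
\]
\item If $v$ is archimedean and $s$ is $v$-close to~$s_0$, then $B_f(y_j(\xi),y_{j'}(\xi))\in\frac1{2\pi i}\ZZ$ for all $j,j'$, where the series are evaluated at~$v$.
\item If $v$ is non-archimedean and $s$ is $v$-close to~$s_0$, then $B_f(y_j(\xi),y_{j'}(\xi))=0$ in $L_v$ for all $j,j'$.
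\end{enumerate}
\end{theorem}

\subsection{The bilinear form}

A line bundle on a smooth variety over $L$ has a first Chern class in algebraic de Rham cohomology over~$L$, obtained by applying $d\log$ to its transition functions. This class vanishes on any open subset where the bundle is trivial. Over~$\CC$, it is $2\pi i$ times the topological Chern class, up to a sign convention \cite[2.2.5]{Del71}.

Use the polarisation to regard the Poincar\'e bundle $\mathcal P$ as a bundle on $A_s\times A_s$, and put $\cL=(f\times\mathrm{id})^*\mathcal P$. Since $\cL$ is trivial on $A_s\times0$ and on $0\times A_s$, the K\"unneth formula gives
\begin{equation}\label{chern}
c_1(\cL)=\sum_{k,l}b_{kl}\,\pr_1^*\eta_k\wedge\pr_2^*\eta_l\qquad\text{with }b_{kl}\in L.
\end{equation}
Define $B_f(Y,Z)=\sum_{k,l}b_{kl}Y_kZ_l$.

Over~$\CC$, the integral of $c_1(\mathcal P)$ over $\gamma\times\delta$ is $\pm2\pi i\,\psi(\gamma,\delta)$ \cite[\S2.5]{BL04}. We normalise $\psi$ so that the sign is~$+$. Integrating \eqref{chern} over $\gamma\times\delta$ now gives
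\[
2\pi i\,\psi(f\gamma,\delta)=(2\pi i)^2B_f(\per(\gamma),\per(\delta)),
\]
which proves (i).

\subsection{Archimedean places}

Let $v$ be as in~(ii). The series in $\cG$ converge on a punctured disc around $0$ which contains~$\xi$. The $\hat w_m$ define a holomorphic map from this punctured disc to $S(\CC)$. It sends $\xi$ to~$s$, and near $0$ it is the local inverse of $x$ at~$s_0$. Pull back the homology local system along this map. The sections $\gamma_j$ extend from a small punctured disc to the whole punctured disc, because the inclusion is a homotopy equivalence. The identity $y_j=\per(\gamma_j)$ persists by analytic continuation. Thus each $y_j(\xi)$ is the period vector of a class in $H_1(A_s,\ZZ)$, and (ii) follows from~(i).

\subsection{Non-archimedean places}

Let $v$ be as in~(iii). Let $\cO_v$ be the valuation ring of~$L_v$, with uniformiser $\varpi$ and residue field~$k_v$. Put
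\[
\cO_F=\varprojlim_n\,(\cO_v/\varpi^n)((t_1))((t_2)),\qquad F=\cO_F[1/\varpi].
\]
The ring $\cO_F$ is $\varpi$-adically complete and has no $\varpi$-torsion, and $\cO_F/\varpi$ is the field $k_v((t_1))((t_2))$. Hence $\cO_F$ is a discrete valuation ring and $F$ is a field. (It is a standard example of a higher local field.)

The operators $\partial_1=\partial/\partial t_1$ and $\partial_2=\partial/\partial t_2$ are commuting $L_v$-linear derivations of~$F$. Taking the coefficient of $t_1^{-1}t_2^{-1}$ defines an $L_v$-linear map $\Res\colon F\to L_v$, and
\begin{equation}\label{res}
\Res\circ\,\partial_1=\Res\circ\,\partial_2=0.
\end{equation}

Since $0<|\xi|_v<1$, the substitutions $\phi\mapsto\phi(t_1,\xi)$ and $\phi\mapsto\phi(t_2,\xi)$ converge and define $K$-algebra homomorphisms $\Lambda\to F$. Compose the first with $\Gamma_j^*$ and the second with~$\Gamma_{j'}^*$. Because $s$ is $v$-close to~$s_0$, both composites send $w\in\cO(S)$ to $\hat w(\xi)=w(s)$. Together they therefore define an $L$-morphism
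\[
\theta\colon\Spec F\longrightarrow U_s\times U_s.
\]

Let $\Omega$ be the right-hand side of~\eqref{chern}, regarded as a $2$-form on $U_s\times U_s$. Since $F$ is a field, $\theta$ factors through an affine open subset $V\subset U_s\times U_s$ on which $\cL$ is trivial. The class of $\Omega$ vanishes on~$V$. As $V$ is affine, $\Omega|_V$ is exact, so it is a finite sum $\sum_m d\alpha_m\wedge d\beta_m$ with $\alpha_m,\beta_m\in\cO(V)$.

Pull back this equation along $\theta$ and evaluate it on the pair $(\partial_1,\partial_2)$. Writing $\alpha_m,\beta_m$ also for their images in~$F$, we obtain
\begin{align*}
\sum_{k,l}b_{kl}\,\phi_{jk}(t_1,\xi)\,\phi_{j'l}(t_2,\xi)
&=\sum_m\bigl(\partial_1\alpha_m\,\partial_2\beta_m-\partial_2\alpha_m\,\partial_1\beta_m\bigr)\\
&=\sum_m\bigl(\partial_1(\alpha_m\partial_2\beta_m)-\partial_2(\alpha_m\partial_1\beta_m)\bigr).
\end{align*}
Now apply $\Res$. The left-hand side gives $B_f(y_j(\xi),y_{j'}(\xi))$ by~\eqref{defy}, and the right-hand side gives $0$ by~\eqref{res}. This proves (iii), and with it Theorem~\ref{relations}.

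\section{Proof of the height and Galois bounds}\label{sec:proof}

We deduce the theorems of the introduction from the following height bound, which we then prove.

\begin{theorem}\label{height}
In the setting of Section~\ref{ssec:setting}, suppose that $r\geq2$. Suppose also that, for the embedding $K\subset\Qbar\subset\CC$, the monodromy group of $A\to S$ is Zariski dense in $\Sp_{2g}$. Then there is $\kappa>0$ such that
\[
h(x(s))\ll[K(s):K]^\kappa
\]
for all $s\in S(\Qbar)$ for which $A_s$ is $r$-exceptional.
\end{theorem}

\subsection{Reduction to the height bound}\label{ssec:reduction}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $X$ be the smooth projective model of a component of the preimage of $C$ in the fine moduli space of level~$3$. The universal abelian variety has semistable reduction on~$X$, so it extends to a semiabelian scheme $G\to X$. The morphism $X\to\cA_g^*$ maps onto the closure of~$C$, and sends each point to the moduli point of the abelian part of its fibre \cite[V, Thm.~2.3]{FC90}. Hence some fibre $G_{s_0}$ contains a torus of dimension~$r$. (For $r=g$, see also \cite[Prop.~9.4]{DO21}.) Over a large enough number field~$K$, we are in the setting of Section~\ref{ssec:setting}.

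As $C$ is Hodge generic, the generic Mumford--Tate group is $\mathrm{GSp}_{2g}$. By \cite[\S5, Thm.~1]{And92}, the identity component of the Zariski closure of the monodromy group is normal in $\Sp_{2g}$. It is non-trivial because the family is not isotrivial, so it equals $\Sp_{2g}$. Thus Theorem~\ref{height} applies.

The comparison of the Faltings height with a Weil height \cite[\S3]{Fal83} gives $h_F(A_s)\ll1+h(x(s))$ for $s\in S(\Qbar)$. All endomorphisms of $A_s$ are defined over $K(s)(A_s[3])$ \cite[Thm.~2.4]{Sil92}, which has bounded degree over $K(s)$. Theorems \ref{mw} and~\ref{height} therefore give $\kappa'>0$ such that
\[
\lvert\disc(\End(A_s))\rvert\ll[K(s):K]^{\kappa'}
\]
whenever $A_s$ is $r$-exceptional. Finally, the map $S\to C$ changes degrees of points by a bounded factor. It misses only finitely many points, and these are covered by decreasing~$c$. This proves~\eqref{lgo}.
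\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $r=g$ in Theorem~\ref{general}. We must check that unlikely endomorphisms make $A_s$ $g$-exceptional. For $g\geq3$, this is the definition. Suppose that $g=2$ and that the Rosati involution is the identity. Then $\End(A_s)\otimes\RR$ is commutative, and it acts faithfully on $\operatorname{Lie}(A_s)\cong\CC^2$ by operators which are self-adjoint for the Hermitian form of the polarisation. It therefore embeds in $\RR\times\RR$. Hence $\End(A_s)\otimes\QQ$ is $\QQ$, $\QQ\times\QQ$ or a real quadratic field.
\end{proof}

\subsection{Proof of Theorem~\ref{height}: the global relation}

Let $s\in S(\Qbar)$ be such that $A_s$ is $r$-exceptional. Choose $f\in\End(A_s)\setminus\ZZ$, not fixed by the Rosati involution if $r=2$. Put $\xi=x(s)$, and let $n$ be the degree of $x\colon X\to\mathbb P^1$. At most $n$ points of $S(\Qbar)$ lie over~$\xi$. So there is a number field $L\supset K$, over which $f$ and all these points are defined, with
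\[
[L:\QQ]\ll[K(s):K].
\]
Introduce one variable for each member of~$\cG$. Write $W_m$ for the variable attached to~$\hat w_m$, and $Y_j$ for the vector of variables attached to~$y_j$.

For each point $s'\neq s$ of $S$ over~$\xi$, choose $m$ with $w_m(s')\neq w_m(s)$ and form the linear polynomial $W_m-w_m(s')W_0$. Let $E(W)$ be the product of these polynomials. Writing $w=(w_0,\dots,w_N)$, we have
\begin{equation}\label{E}
E(w(s))\neq0,\qquad E(w(s'))=0\ \text{ for all such }s'.
\end{equation}

For each archimedean place $\nu$ of~$L$, choose integers $a_\nu,b_\nu$, not both zero. If $s$ is $\nu$-close to~$s_0$, we require that
\[
B_f\bigl(y_1(\xi),\,a_\nu y_{r-1}(\xi)+b_\nu y_r(\xi)\bigr)=0
\]
at~$\nu$. This is possible by Theorem~\ref{relations}(ii), since any two elements of $\frac1{2\pi i}\ZZ$ are linearly dependent over~$\ZZ$. Define
\[
P=E(W)\prod_{\nu\mid\infty}B_f\bigl(Y_1,\,a_\nu Y_{r-1}+b_\nu Y_r\bigr).
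\]
This is a homogeneous polynomial over $L$ of degree at most $n+2[L:\QQ]$.

\begin{lemma}\label{global}
The relation $P$ is global at~$\xi$.
\end{lemma}

\begin{proof}
Let $v$ be relevant for~$\xi$. The point $p_v(\xi)$ lies over~$\xi$. If it is not~$s$, then the factor $E$ vanishes, by~\eqref{E}. Otherwise $s$ is $v$-close to~$s_0$. If $v$ is archimedean, the factor with $\nu=v$ vanishes by construction. If $v$ is non-archimedean, every factor indexed by a place $\nu$ vanishes, by Theorem~\ref{relations}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{height}: non-triviality}

\begin{lemma}\label{nontrivial}
The relation $P$ is non-trivial at~$\xi$.
\end{lemma}

\begin{proof}
Suppose that $Q(x,\cG)=0$ and that $Q$ specialises to $P$ at $x=\xi$. We work with the embedding $\Qbar\subset\CC$. By Proposition~\ref{periods}(ii), $Q$ gives a polynomial identity between the holomorphic functions $x$, $w_m$ and $\per(\gamma_j)$ on~$\Delta^*$. This identity persists under analytic continuation along any path in $S(\CC)$.

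Choose a path from $\Delta^*$ to~$s$, and write $\gamma_1,\dots,\gamma_r\in H:=H_1(A_s,\CC)$ for the resulting linearly independent classes. Put $\delta_\nu=a_\nu\gamma_{r-1}+b_\nu\gamma_r$, which is non-zero. Continuing further along loops based at~$s$, and using \eqref{E} and Theorem~\ref{relations}(i), we find that
\[
\prod_{\nu\mid\infty}\psi(f\sigma\gamma_1,\sigma\delta_\nu)=0
\]
for every $\sigma$ in the monodromy group. This group is Zariski dense in the irreducible variety $\Sp(H,\psi)$. Hence, for some $\delta=\delta_\nu$,
\begin{equation}\label{vanish}
\psi(f\sigma\gamma_1,\sigma\delta)=0\qquad\text{for all }\sigma\in\Sp(H,\psi).
\end{equation}
Recall that $\Sp(H,\psi)$ acts transitively on $H\setminus\{0\}$.

Suppose first that $\delta$ is a multiple of~$\gamma_1$, which forces $r=2$. Then \eqref{vanish} says that $\psi(fu,u)=0$ for all $u\in H$. It follows that $\psi(fu,u')=\psi(u,fu')$ for all $u,u'\in H$. Thus $f$ is fixed by the Rosati involution, contrary to its choice.

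Suppose now that $\gamma_1$ and $\delta$ are independent. Given a non-zero $u\in H$, write $u=\sigma\gamma_1$ and put $u'=\sigma\delta$. For $z\in u^\perp$, the transvection $\tau(y)=y+\psi(y,z)z$ is symplectic and fixes~$u$. Applying \eqref{vanish} to $\tau\sigma$ and to~$\sigma$, and subtracting, we get
\[
\psi(u',z)\,\psi(fu,z)=0\qquad\text{for all }z\in u^\perp.
\]
The first factor is a non-zero linear form on~$u^\perp$, because $u'\notin\CC u$. So the second factor vanishes on~$u^\perp$, which means that $fu\in\CC u$. As $u$ was arbitrary, $f$ acts on $H$ as a scalar. Since $f$ preserves $H_1(A_s,\ZZ)$, we get $f\in\ZZ$, again a contradiction.
\end{proof}

By Lemmas \ref{gfun}, \ref{global} and~\ref{nontrivial}, Theorem~\ref{hasse} applies to $\cG$ and~$P$. The list $\cG$ does not depend on~$s$, so
\[
h(x(s))\ll(n+2[L:\QQ])^\kappa\ll[K(s):K]^\kappa.
\]
This proves Theorem~\ref{height}, and hence Theorems \ref{main} and~\ref{general}.

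\end{document}
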